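\documentclass[12pt]{amsart}
\usepackage[margin=25mm,top=35mm,bottom=35mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[A short proof of supersaturation for induced even cycles]{A short proof of supersaturation for induced even cycles in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph \emph{$(c,t)$-sparse} if the edge density between any two sets of at least $t$ vertices is at most $1-c$. D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao proved that, for small $\varepsilon=\varepsilon(\ell)$ and large $C=C(\ell)$, a $(1-\varepsilon,t)$-sparse graph with $n$ vertices and at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has $\Omega_\ell(d^{2\ell})$ induced copies of $C_{2\ell}$, where $d$ is its average degree. We give a short, self-contained proof, which needs no regularisation and yields $\varepsilon=1/(8\ell^2)$ and $C=16\ell^2$.
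\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an problem for a graph $H$ asks how many edges force a copy of $H$ in a graph on $n$ vertices. For the even cycle $C_{2\ell}$, Bondy and Simonovits~\cite{BS} showed that $O_\ell(n^{1+1/\ell})$ edges are enough. To force an induced copy one must also restrict the host graph, which could otherwise be complete. Loh, Tait, Timmons, and Zhou~\cite{LTTZ} proposed excluding a fixed subgraph, and Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST} proved an induced Bondy--Simonovits theorem for $K_{t,t}$-free hosts.

A more flexible restriction is due to Fox, Nenadov, and Pham~\cite{FNP}. For vertex sets $A,B$ of a graph $\Gamma$, possibly overlapping, let $e(A,B)$ count the pairs $(a,b)\in A\times B$ with $ab\in E(\Gamma)$. Given $c>0$ and $t\ge1$, we say that $\Gamma$ is \emph{$(c,t)$-sparse} if $e(A,B)\le(1-c)|A||B|$ whenever $|A|,|B|\ge t$. Confirming a conjecture from~\cite{FNP}, Ding, Gao, Liu, Luan, and Sun~\cite{DGLLS} showed that $O_{c,\ell}(t^{1-1/\ell}n^{1+1/\ell})$ edges force an induced $C_{2\ell}$ in such a graph.

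One expects many cycles at this density. By the supersaturation theorem of Simonovits (see~\cite{ES,JY}), a graph whose average degree $d$ is at least a large constant times $n^{1/\ell}$ has $\Omega_\ell(d^{2\ell})$ copies of $C_{2\ell}$, as many as a random graph up to a constant factor. Dong, Gao, Li, and Liu~\cite{DGLL} obtained an induced version for almost-regular $K_{s,s}$-free graphs. For locally sparse graphs, the question was raised in~\cite{DGLLS}.

\begin{problem}\label{prob}
Fix $c>0$ and $\ell\ge2$, and let $C$ be large in terms of them. Must a $(c,t)$-sparse graph with $n$ vertices and at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges have $\Omega_{c,\ell}(t^{2\ell-2}n^2)$ induced copies of $C_{2\ell}$?
\end{problem}

D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao~\cite[Theorem~1.2]{DGMPS} gave a positive answer for $c$ close to $1$. We give a simpler proof of their theorem, stated here with explicit constants.

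\begin{theorem}\label{thm:main}
Let $\ell\ge2$ be an integer, and put
\[
\varepsilon=\frac1{8\ell^2},\qquad C=16\ell^2,\qquad C'=\frac{1}{8\ell\cdot4^{\ell}}.
\]
Let $t\ge1$, and let $\Gamma$ be a $(1-\varepsilon,t)$-sparse graph with $n$ vertices and average degree $d$. If $e(\Gamma)\ge Ct^{1-1/\ell}n^{1+1/\ell}$, then the number of induced copies of $C_{2\ell}$ in $\Gamma$ is at least $C'd^{2\ell}$.
\end{theorem}

The hypothesis gives $C'd^{2\ell}\ge t^{2\ell-2}n^2$, which is the order sought in Problem~\ref{prob}.

\subsection*{Proof overview}
The proof in~\cite{DGMPS} extracts a family of almost-regular subgraphs with a lemma of Jiang and Yepremyan~\cite{JY}, and counts closed walks in each by Sidorenko's inequality. Walks that repeat a vertex are removed with a lemma of Janzer~\cite{J}. Chords are treated separately, by discarding ``heavy'' vertices and maximising a bilinear form on the rest. Our proof needs none of these steps.

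We take a single subgraph of minimum degree at least $d/2$, and choose a closed walk of length $2\ell$ in it with probability inversely proportional to the product of the degrees along the walk. With this choice the maximum degree plays no role. No walk has probability above $(d/2)^{-2\ell}$, so it suffices to obtain an induced cycle with probability at least $1/2$. H\"older's inequality shows that two positions at even distance rarely hold the same vertex (Lemma~\ref{lem:repeat}). Sampling $t$ times shows that two given nonconsecutive positions hold equal or adjacent vertices with probability at most $\varepsilon$ plus $t$ times the largest of these repetition probabilities (Lemmas~\ref{lem:sample} and~\ref{lem:chord}). Thus one estimate controls both repetitions and chords, and a union bound finishes the proof.

Several ideas are borrowed. From~\cite{DGMPS} we keep the conditioning on two opposite positions and the union bound, and Lemma~\ref{lem:repeat} is a weighted form of the convexity calculation in their Lemmas~2.3 and~2.4. The degree weights, with the eigenvalue bound on their total, were used in place of regularisation by Janzer and Sudakov~\cite[Section~3]{JS} in their work on rainbow cycles. Kim, Lee, Liu, and Tran~\cite{KLLT} used related convexity inequalities, together with a regularisation lemma, to give a simple proof of the non-induced theorem. What we add is the direct reduction of chords to repetitions by sampling, and the observation that with these weights nothing else is needed.

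\subsection*{Notation}
Graphs are finite, simple and have at least one vertex. A \emph{closed walk} of length $2\ell$ in a graph $G$ is a sequence $(v_i)$, indexed by the integers modulo $2\ell$, with $v_iv_{i+1}\in E(G)$ for all $i$. The indices are called \emph{positions}, and $i,j$ are \emph{nonconsecutive} if $i-j\not\equiv0,\pm1 \pmod{2\ell}$. Degrees and walks always refer to $G$. We write $u\simeq v$ if $u$ and $v$ are equal or adjacent in the host graph $\Gamma$.

\section{Controlling Repetitions and Chords}\label{sec:chords}

Throughout this section, $\ell\ge2$ is an integer and $G$ is a graph with at most $n$ vertices and minimum degree $\delta\ge1$. Define a symmetric matrix $M$, indexed by $V(G)$, by
\[
M_{uv}=\begin{cases}(\deg(u)\deg(v))^{-1/2}&\text{if }uv\in E(G),\\0&\text{otherwise.}\end{cases}
\]
The \emph{weight} of a walk is the product of the entries of $M$ along its edges, so $(M^k)_{uv}$ is the total weight of the walks of length $k$ from $u$ to $v$. A closed walk $(v_i)$ of length $2\ell$ has weight $\prod_i\deg(v_i)^{-1}\le\delta^{-2\ell}$. The total weight of these closed walks is
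\[
Z=\operatorname{tr}(M^{2\ell})\ge1,
\]
because $M$ has real eigenvalues and fixes the vector $(\sqrt{\deg(v)})_{v}$.

Let $X=(X_i)$ be a random closed walk of length $2\ell$, chosen with probability proportional to its weight. Its distribution is invariant under rotation of the positions, and since $Z\ge1$,
\begin{equation}\label{eq:atom}
\PP(X=W)\le\delta^{-2\ell}\qquad\text{for every closed walk }W.
\end{equation}
We first bound the probability of a repetition.

\begin{lemma}\label{lem:repeat}
For $1\le r\le\ell-1$, we have $\PP(X_r=X_{-r})\le(n/\delta^\ell)^{1/(\ell-1)}$.
\end{lemma}

\begin{proof}
Put $a_k(v)=(M^{2k})_{vv}$. Then $\sum_va_\ell(v)=Z$ and
\[
a_1(v)=\sum_{u:\,uv\in E(G)}\frac1{\deg(u)\deg(v)}\le\frac1\delta .
\]
If $(\xi_j)$ is an orthonormal eigenbasis of $M$ with eigenvalues $\lambda_j$, then $a_k(v)=\sum_j\xi_j(v)^2\lambda_j^{2k}$. Since $k=\frac{\ell-k}{\ell-1}\cdot1+\frac{k-1}{\ell-1}\cdot\ell$, H\"older's inequality gives
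\begin{equation}\label{eq:holder}
a_k(v)\le a_1(v)^{\frac{\ell-k}{\ell-1}}\,a_\ell(v)^{\frac{k-1}{\ell-1}}\qquad(1\le k\le\ell).
\end{equation}
A closed walk with the vertex $v$ in positions $r$ and $-r$ consists of two walks from $v$ to itself, of lengths $2r$ and $2(\ell-r)$. Using~\eqref{eq:holder} for $k=r$ and $k=\ell-r$, and then the concavity of $x\mapsto x^{(\ell-2)/(\ell-1)}$, we obtain
\[
Z\cdot\PP(X_r=X_{-r})=\sum_va_r(v)\,a_{\ell-r}(v)
\le\delta^{-\frac{\ell}{\ell-1}}\sum_va_\ell(v)^{\frac{\ell-2}{\ell-1}}
\le\delta^{-\frac{\ell}{\ell-1}}\,n^{\frac1{\ell-1}}\,Z^{\frac{\ell-2}{\ell-1}}.
\]
As $Z\ge1$, the lemma follows.
\end{proof}

Sparseness enters only through the next lemma. The \emph{collision probability} of a random vertex $U$ is $\kappa(U)=\sum_v\PP(U=v)^2$, the probability that two independent copies of $U$ agree.

\begin{lemma}\label{lem:sample}
Let $t$ be a positive integer, and let $\Gamma$ be a $(1-\varepsilon,t)$-sparse graph with at least $t$ vertices. If $U$ and $V$ are independent random vertices of $\Gamma$, then
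\[
\PP(U\simeq V)\le\varepsilon+\frac t2\bigl(\kappa(U)+\kappa(V)\bigr).
\]
\end{lemma}

\begin{proof}
Take copies $U_1,\dots,U_t$ of $U$ and $V_1,\dots,V_t$ of $V$, all independent. The sets $A=\{U_1,\dots,U_t\}$ and $B=\{V_1,\dots,V_t\}$ can be enlarged to have exactly $t$ vertices each, so $e(A,B)\le\varepsilon t^2$.

Call a term of either list a \emph{repeat} if it equals an earlier term of the same list. The total number $R$ of repeats satisfies $\EE R\le\binom t2(\kappa(U)+\kappa(V))$. Among the pairs $(i,j)$ with $U_iV_j\in E(\Gamma)$, exactly $e(A,B)$ involve no repeat, and at most $tR$ involve a repeat. Taking expectations and dividing by $t^2$, we get
\[
\PP\bigl(UV\in E(\Gamma)\bigr)\le\varepsilon+\frac{\EE R}{t}\le\varepsilon+\frac{t-1}2\bigl(\kappa(U)+\kappa(V)\bigr).
\]
It remains to add $\PP(U=V)=\sum_v\PP(U=v)\PP(V=v)\le\frac12(\kappa(U)+\kappa(V))$.
\end{proof}

To apply this to $X$, we cut the walk into two halves.

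\begin{lemma}\label{lem:chord}
Let $t$ and $\Gamma$ be as in Lemma~\ref{lem:sample}, and suppose that $G\subseteq\Gamma$. For any nonconsecutive positions $i,j$,
\[
\PP(X_i\simeq X_j)\le\varepsilon+t\,(n/\delta^\ell)^{1/(\ell-1)}.
\]
\end{lemma}

\begin{proof}
The cyclic distance between $i$ and $j$ lies between $2$ and $\ell$, so after a rotation we may assume that $\{i,j\}=\{-1,r\}$ with $1\le r\le\ell-1$.

Condition on $X_0=x$ and $X_\ell=y$. The halves $(X_0,X_1,\dots,X_\ell)$ and $(X_0,X_{-1},\dots,X_{-\ell})$ range over all ordered pairs of walks of length $\ell$ from $x$ to $y$, and the weight of $X$ is the product of their weights. The halves are therefore conditionally independent and identically distributed. In particular, $X_{-1}$ and $X_r$ are conditionally independent, and their conditional collision probabilities are the conditional probabilities of $X_1=X_{-1}$ and of $X_r=X_{-r}$, respectively. Applying Lemma~\ref{lem:sample} and averaging over $(x,y)$ gives
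\[
\PP(X_{-1}\simeq X_r)\le\varepsilon+\frac t2\bigl(\PP(X_1=X_{-1})+\PP(X_r=X_{-r})\bigr).
\]
Now apply Lemma~\ref{lem:repeat} to both terms.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From $n^2\ge e(\Gamma)\ge t^{1-1/\ell}n^{1+1/\ell}$ we get $n\ge t$. Hence $\Gamma$ has at least $\lceil t\rceil$ vertices, and it is $(1-\varepsilon,\lceil t\rceil)$-sparse.

Delete vertices of current degree less than $d/2$ from $\Gamma$, one at a time, for as long as possible. Fewer than $nd/2=e(\Gamma)$ edges are lost, so we are left with a nonempty subgraph $G$ of minimum degree
\[
\delta\ge d/2\ge Ct^{1-1/\ell}n^{1/\ell}\ge(Ct)^{1-1/\ell}n^{1/\ell}.
\]
Thus $(n/\delta^\ell)^{1/(\ell-1)}\le1/(Ct)$. Let $X$ be the random closed walk in $G$ from Section~\ref{sec:chords}. By Lemma~\ref{lem:chord} with $\lceil t\rceil\le2t$ in place of $t$, any nonconsecutive positions $i,j$ satisfy
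\[
\PP(X_i\simeq X_j)\le\varepsilon+2/C=2\varepsilon .
\]
There are fewer than $2\ell^2$ unordered pairs of positions, so with probability at least $1-4\ell^2\varepsilon=1/2$ none of these events occurs. In that case the vertices of $X$ are distinct (consecutive ones are distinct because they are adjacent), and they induce a copy of $C_{2\ell}$ in $\Gamma$.

By~\eqref{eq:atom}, at least $\delta^{2\ell}/2$ closed walks have this property. Each induced cycle arises from at most $4\ell$ of them, one for each starting vertex and direction. So the number of induced copies of $C_{2\ell}$ in $\Gamma$ is at least
\[
\frac{\delta^{2\ell}}{8\ell}\ge\frac{(d/2)^{2\ell}}{8\ell}=C'd^{2\ell}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

The deletion process may start from any spanning subgraph $H\subseteq\Gamma$ with at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges. The same proof then gives at least $C'(2e(H)/n)^{2\ell}$ copies of $C_{2\ell}$ that lie in $H$ and are induced in $\Gamma$.

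There are exactly $\ell(2\ell-3)$ nonconsecutive pairs of positions, and each contributes at most $\varepsilon+2/C$ to the union bound. Theorem~\ref{thm:main} therefore holds for every $\varepsilon<1/(\ell(2\ell-3))$, with $C$ and $C'$ depending on $\varepsilon$ and $\ell$. For larger $\varepsilon$ the union bound gives nothing, and our argument does not settle Problem~\ref{prob} for general $c$.

\end{document}
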